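\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}

\newcommand{\fm}{\mathfrak m}
\newcommand{\BP}{\mathbb P}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\LT}{\otimes^{\mathrm L}}
\DeclareMathOperator{\CMreg}{CMreg}
\DeclareMathOperator{\Extreg}{Extreg}
\DeclareMathOperator{\testreg}{testreg}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\opp}{opp}

\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
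\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Observation}[Lemma]{Observation}

\begin{document}

\title[Linear free resolutions without dualizing complexes]
{Linear free resolutions without dualizing complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that high truncations of finitely generated graded modules
have linear free resolutions over a class of left noetherian Koszul
algebras which need not have balanced dualizing complexes. We also
show that, for noetherian Koszul algebras in general,
Castelnuovo-Mumford regularity gives no bound on the degree where
linearity begins.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $M$ be a finitely generated graded module over a Koszul algebra
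$A$. The shifted truncation $M_{\geq s}(s)$ has a linear free
resolution for large $s$ if $A$ is a polynomial algebra, by Eisenbud
and Goto \cite{EG}, and more generally if $A$ is commutative, by
Avramov and Eisenbud \cite{AE}. J\o rgensen \cite[thm.\ 3.1]{J}
proved the same for noetherian $A$ with a balanced dualizing complex,
and showed that $s \geq \CMreg M$ suffices.

His underlying inequality $\Extreg M \leq \CMreg M + \Extreg k$ has
since been developed by Dong and Wu \cite{DW}, by Kirkman, Won, and
Zhang \cite{KWZ1}, \cite{KWZ2}, and by Wu and Yi \cite{WY}. As far as
we know, the dualizing complex, or the local duality it provides, has
remained a hypothesis. It excludes all algebras which are noetherian
on one side only. It also excludes the na\"\i ve blow-ups of
\cite{KRS} and \cite{RS1}, and the surfaces of Rogalski and Sierra
\cite{RSi}.

The hypothesis cannot just be deleted. Theorem \ref{thm:counter} gives
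a noetherian Koszul domain with point modules $P$ for which
$\CMreg P = 0$ while $\Extreg P$ is arbitrarily large. So
\cite[thms.\ 2.5 and 3.1]{J} are false for general noetherian Koszul
algebras.

We therefore replace $\CMreg M$ by a new invariant, the test
regularity $\testreg M$. Over every left noetherian Koszul algebra,
$M_{\geq s}(s)$ has a linear resolution for $s \geq \testreg M$. If
there is a balanced dualizing complex, then
$\testreg M \leq \CMreg M$, so this contains J\o rgensen's theorem. See
theorem \ref{thm:inequalities}.

The main result, theorem \ref{thm:linear}, is that test regularity is
finite much more often. It is enough that each graded prime factor of
$A$ has a non-zero homogeneous normal element of positive degree, or
is in high degrees one of the following: a noetherian algebra with a
balanced dualizing complex, a na\"\i ve blow-up, or a Rogalski-Sierra
algebra. The prime factors need not be Koszul, and $A$ need not be
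right noetherian. This covers all left noetherian Koszul PI algebras,
and all left noetherian Koszul algebras whose minimal prime factors
are surfaces of the kind classified in \cite{RS2}.

The same estimates prove theorem \ref{thm:Veronese}: high Veronese
subalgebras are Koszul, for algebras generated in degree one which
have a balanced dualizing complex or are na\"\i ve blow-ups. Kirkman,
Won, and Zhang proved this assuming a finite map from a noetherian
algebra of finite global dimension, and asked whether that assumption
is needed \cite[cor.\ 0.11 and question 5.10]{KWZ2}.

We do not decide whether high truncations are linear over
\emph{every} noetherian Koszul algebra. By theorem
\ref{thm:permanence}, it would be enough to prove that test regularity
is finite over prime noetherian algebras generated in degree one.

\begin{Setup}
Throughout, $k$ is a field, algebras are connected graded
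$k$-algebras, and $A$ is a left noetherian algebra with
$\fm = A_{\geq 1}$. Modules are graded, and are left modules unless
stated otherwise.
\end{Setup}

Complexes are indexed homologically. For a graded vector space $V$, put
$\tp V = \sup\{ j \mid V_j \neq 0 \}$. For a finitely generated module
$M$, the two regularities of \cite{J} are
\[
  \Extreg M = \sup_i \bigl( \tp \Tor_i^A(k,M) - i \bigr), \qquad
  \CMreg M = \sup_i \bigl( \tp H^i_{\fm}(M) + i \bigr).
\]
The algebra is Koszul if $\Extreg k = 0$. A free resolution is linear
if its $i$'th term is generated in degree $i$ for each $i$.

A \emph{torsion complex} is a complex $T$ of finitely generated free
\emph{right} modules such that $T_i = 0$ for $i \ll 0$ and each
$H_i(T)$ is finite dimensional. We write $\tau_i(T)$ for the largest
degree of a basis element of $T_i$. The minimal free resolution of
$k_A$ is a torsion complex, since $\Tor_i^A(k,k)$ is finite
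dimensional.

\section{Background results}

The first lemma is standard, cf.\ \cite{AE} and \cite{EG}.

\begin{Lemma}
\label{lem:truncation}
Let $A$ be Koszul and $M$ finitely generated. Then $M_{\geq s}(s)$ has
a linear free resolution if and only if $s \geq \Extreg M$.
\end{Lemma}

\begin{proof}
The module $M/M_{\geq s}$ is filtered by modules $k(-l)$ with $l < s$,
so its Ext-regularity is less than $s$. Hence
$\Tor_i(k,M_{\geq s})_j \cong \Tor_i(k,M)_j$ for $j - i > s$. Moreover,
$\Tor_i(k,M_{\geq s})_j = 0$ for $j - i < s$.
\end{proof}

\begin{Lemma}
\label{lem:finite}
If $T$ is a torsion complex over $A$ and $M$ is finitely generated,
then each $H_i(T \otimes_A M)$ is finite dimensional.
\end{Lemma}

\begin{proof}
As $M$ has a resolution by finitely generated free modules, the terms
of the spectral sequence
$\Tor_p^A(H_q(T),M) \Rightarrow H_{p+q}(T \otimes_A M)$ are finite
dimensional.
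\end{proof}

The next result rests on the idea behind \cite[prop.\ 1.1]{J}, with a
torsion complex in place of $k$.

\begin{Proposition}
\label{prp:balanced}
Let $A$ be noetherian with a balanced dualizing complex, and let $d$
be the cohomological dimension of $\Gamma_{\fm}$. For a torsion complex
$T$ and a finitely generated module $M$,
\[
  \tp H_i(T \otimes_A M) \leq
  \max_{0 \leq p \leq d} \bigl( \tau_{i+p}(T) + \tp H^p_{\fm}(M) \bigr).
\]
\end{Proposition}

\begin{proof}
Both $\Gamma_{\fm}$ and $\Gamma_{\fm^{\opp}}$ have finite cohomological
dimension, and $\RG_{\fm}A \cong \RG_{\fm^{\opp}}A$ as complexes of
bimodules \cite[cor.\ 4.8 and thm.\ 6.3]{VdB2}. By
\cite[thm.\ 1.6]{JGor},
\[
  \RG_{\fm}M \cong \RG_{\fm}A \LT_A M, \qquad
  \RG_{\fm^{\opp}}T \cong T \LT_A \RG_{\fm^{\opp}}A.
\]
The homology of $T$ is torsion, so $\RG_{\fm^{\opp}}T \cong T$.
Therefore $T \otimes_A M \cong T \LT_A \RG_{\fm}M$. The $i$'th homology
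of the right hand side is filtered by subquotients of
$T_{i+p} \otimes_A H^p_{\fm}(M)$ for $0 \leq p \leq d$.
\end{proof}

\section{A third notion of regularity}

\begin{Definition}[Test regularity]
A \emph{test complex} is a torsion complex $T$ with $\tau_i(T) \leq i$
for all $i$. The \emph{test regularity} of a module $M$ is
\[
  \testreg_A M = \sup_{T,\,i} \bigl( \tp H_i(T \otimes_A M) - i \bigr),
\]
where $T$ runs through the test complexes. A left noetherian algebra
is \emph{tame} if all its finitely generated modules have test
regularity less than $\infty$.
\end{Definition}

\begin{Observation}
\label{obs:basic}
(1) We have $\testreg M \leq \tp M$. If two terms of a short exact
sequence have test regularity less than $\infty$, then so does the
third, by the long exact homology sequence.

(2) Let $A \to B$ be a homomorphism making $B$ a finitely generated
left $A$-module. If $T$ is a test complex over $A$, then
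$T \otimes_A B$ is a test complex over $B$ by lemma \ref{lem:finite}.
So $\testreg_A N \leq \testreg_B N$ for each $B$-module $N$.
\end{Observation}

\begin{Theorem}
\label{thm:inequalities}
Let $M \neq 0$ be a finitely generated $A$-module.
\begin{enumerate}
\item If $\Extreg k < \infty$, then
$\Extreg M \leq \testreg M + \Extreg k$.
\item If $A$ is Koszul, then $M_{\geq s}(s)$ has a linear free
resolution for $s \geq \testreg M$.
\item If $A$ is noetherian with a balanced dualizing complex, then
$\testreg M \leq \CMreg M$ and $A$ is tame.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $F$ be the minimal free resolution of $k_A$ and put
$r = \Extreg k$. Then $F(r)$ is a test complex, which gives (1). Part
(2) follows from (1) and lemma \ref{lem:truncation}. Part (3) follows
from proposition \ref{prp:balanced}, since $\CMreg M$ is finite by
\cite[obs.\ 2.3]{J}.
\end{proof}

The next theorem lets us argue by induction on factor algebras, in the
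way that Artin and Zhang treat the $\chi$ condition in
\cite[sec.\ 8]{AZ}.

\begin{Theorem}
\label{thm:permanence}
The algebra $A$ is tame in each of the following cases.
\begin{enumerate}
\item There are graded ideals with $J_1 \cdots J_m = 0$ such that each
$A/J_i$ is tame.
\item There is a homomorphism from $A$ to a tame algebra $B$ with
finite dimensional kernel and cokernel.
\item There is a regular normal homogeneous element $x$ of degree
$e > 0$ such that $A/(x)$ is tame.
\end{enumerate}
\end{Theorem}

\begin{proof}
Let $M$ be finitely generated. In case (1), $M$ has a finite filtration
whose quotients are finitely generated modules over the $A/J_i$. In
case (2), $M \to B \otimes_A M$ has finite dimensional kernel and
cokernel. In both cases observation \ref{obs:basic} applies.

In case (3), let $\nu$ be the automorphism with $xa = \nu(a)x$. The
elements of $M$ killed by powers of $x$ form a submodule, which has a
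finite filtration by $A/(x)$-modules. So we may assume that $x$ acts
injectively on $M$. Put $p = \testreg_A(M/xM) < \infty$.

Let $T$ be a test complex, with differentials given by matrices
$\partial$. The matrices $\nu^n(\partial)$ define a test complex
$T^{(n)}$. Multiplication by $x$ on $M$ gives exact sequences of
complexes
\[
  0 \to (T^{(n)} \otimes M)(-e) \to T^{(n+1)} \otimes M
  \to T^{(n+1)} \otimes M/xM \to 0.
\]
For $j - i > p + 1 - e$ and all $n \geq 0$, it follows that
\[
  x^n : H_i(T \otimes M)_j \to H_i(T^{(n)} \otimes M)_{j+ne}
\]
is injective.

On the other hand, $A[x^{-1}]$ is flat and kills finite dimensional
modules. So $T \otimes_A A[x^{-1}]$ is a bounded below exact complex of
free modules, and is contractible. Each cycle $z$ of $T \otimes M$ thus
has the form $\partial(x^{-n}w)$ with $w$ in $T \otimes M$. Then
$x^n z = \nu^n(\partial)w$ is a boundary. Hence
$\testreg M \leq p + 1 - e$.
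\end{proof}

\section{Na\"\i ve blow-ups}

\begin{Setup}
\label{set:naive}
Let $k$ be algebraically closed. Let $Y$ be an integral projective
scheme of dimension $d \geq 2$, with an automorphism $\sigma$ and a
$\sigma$-ample invertible sheaf $\cL$. Let $\cI$ define a non-empty
zero-dimensional subscheme $Z$. Assume that each point of $Z$ has an
infinite $\sigma$-orbit which meets each proper closed subset of $Y$ in
a finite set.

Write $\cF^{\sigma}$ for $\sigma^*\cF$. For $a \leq b$, put
\[
  \cL_{ab} = \bigotimes_{a \leq l < b} \cL^{\sigma^l}, \qquad
  \cR_{ab} = \Bigl( \prod_{a \leq l < b} \cI^{\sigma^l} \Bigr) \cL_{ab}.
\]
The \emph{na\"\i ve blow-up} is the algebra
$R = \bigoplus_{n \geq 0} H^0(Y,\cR_{0n})$. Pullback by $\sigma^a$
identifies $R_{b-a}$ with $H^0(Y,\cR_{ab})$, and the product comes from
the maps $\cR_{ab} \otimes \cR_{bc} \to \cR_{ac}$.
\end{Setup}

A complex of finitely generated free modules gives a complex of sheaves
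for each large $n$. On the right one replaces $R(-a)$ by $\cR_{an}$,
and on the left one replaces $R(-e)$ by $\cR_{0,n-e}$. We use the
following facts from \cite[thm.\ 1.1, prop.\ 1.3, thm.\ 2.6, (2.9), and
prop.\ 2.12]{RS1}.

\begin{enumerate}
\item[(N1)] $R$ is noetherian and has no balanced dualizing complex.
\item[(N2)] $H^p(Y,\cR_{0n}) = 0$ for $p > 0$ and $n \gg 0$.
\item[(N3)] If a complex of finitely generated free modules, on either
side, has finite dimensional homology at a given position, then its
complex of sheaves is exact at that position for $n \gg 0$.
\end{enumerate}

Here (N3) is the exactness of Van den Bergh's equivalence \cite{VdB1}
between $R$-modules and modules over $\bigoplus \cR_{0n}$, both taken
modulo torsion.

\begin{Theorem}
\label{thm:naive}
For each finitely generated $R$-module $M$ there is an integer $c$ such
that
\[
  \tp H_i(T \otimes_R M) \leq c + \max_{l \leq i+d+1} \tau_l(T)
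\]
for all torsion complexes $T$ and all $i$. In particular, $R$ is tame.
\end{Theorem}

\begin{proof}
We first choose $c$. After a shift, $M$ has a finite presentation
$\bigoplus R(-e') \to \bigoplus R(-e)$ with all $e, e' \geq 0$. For
$n - a$ large, put
\[
  \cM_{an} = \operatorname{coker}
  \Bigl( \bigoplus \cR_{a,n-e'} \to \bigoplus \cR_{a,n-e} \Bigr).
\]
Apply (N2) and (N3) to the first $d+3$ terms of a free resolution of
$M$. By dimension shifting, there is an $n_0$ such that
\begin{equation}
\label{equ:sections}
  H^0(Y,\cM_{an}) = M_{n-a}, \qquad H^{>0}(Y,\cM_{an}) = 0
  \qquad \text{for } n - a \geq n_0.
\end{equation}
The matrix of the presentation also defines a coherent sheaf
\[
  \cF = \operatorname{coker}
  \Bigl( \bigoplus \cL_{-e',0}^{-1} \to \bigoplus \cL_{-e,0}^{-1} \Bigr),
\]
which is locally free on a dense open set $U$.

Call $l \in \BZ$ \emph{bad} for a closed point $y$ if
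$\sigma^l(y) \in Z$. As $Z$ is finite and its points have infinite
orbits, there is a $w$ such that two integers which are bad for the
same point differ by at most $w$. Choose $c \geq n_0$ which is at least
$w + e$ and $w + e'$ for all $e, e'$, and such that
$\sigma^j(Z) \subseteq U$ for $j \geq c$.

Now fix $T$ and $i$. Put $m = i + d$, discard the terms of $T$ above
$T_{m+1}$, and let $D$ be the largest degree of a remaining basis
element. Fix $n \geq D + c$. Form complexes of sheaves $\cC$ and
$\cT_b$, for $b \geq D$, by replacing each $R(-a)$ in $T$ by $\cM_{an}$
and $\cR_{ab}$ respectively. By (N3), there is an $N \geq D + w$ such
that $\cT_N$ is exact in degrees $\leq m$.

We claim that $\cC$ is exact in degrees $\leq m$. This can be checked
on the stalk at a closed point $y$, and there are two cases.

\emph{No integer $l < D$ is bad for $y$.} Then at $y$, the sheaves
$\cR_{aD}$ are invertible, and
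\[
  \cT_N \cong \cT_D \otimes \cR_{DN}, \qquad
  \cC \cong \cT_D \otimes \cM_{Dn}.
\]
The stalk of $\cT_D$ is a bounded complex of finitely generated free
modules over $\cO_{Y,y}$. Suppose that it has homology in a degree
$\leq m$, and let $q$ be the least such degree. The complex splits
below $q$, so $H_q(\cT_N) \cong H_q(\cT_D) \otimes \cR_{DN}$ at $y$.
This is non-zero by Nakayama's lemma, a contradiction. Thus $\cT_D$ is
split exact at $y$ in degrees $\leq m$, and so $\cC$ is exact there.

\emph{Some $l < D$ is bad for $y$.} Then all bad integers are less than
$D' = D + w$. So $\cR_{D'b} = \cL_{D'b}$ at $y$ for $b \geq D'$, and at
$y$ we get
\[
  \cT_N \cong \cT_{D'} \otimes \cL_{D'N}, \qquad
  \cC \cong \cT_{D'} \otimes \cM_{D'n}, \qquad
  \cM_{D'n} \cong \cL_{D'n} \otimes \cF^{\sigma^n}.
\]
Since $\sigma^n(y) \in \sigma^{n-l}(Z) \subseteq U$, the last sheaf is
free at $y$. Hence the stalk of $\cC$ is a direct sum of copies of the
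stalk of $\cT_N$. This proves the claim.

By \eqref{equ:sections}, the terms of $\cC$ have no higher cohomology,
and their global sections form $(T \otimes_R M)_n$. Writing $\cZ_l$ for
the cycles in $\cC_l$, the claim gives
\[
  H_i(T \otimes_R M)_n \cong H^1(Y,\cZ_{i+1}) \cong \cdots
  \cong H^{d+1}(Y,\cZ_{i+d+1}) = 0.
\]
This is the required bound, and it implies $\testreg M \leq c + d + 1$.
\end{proof}

\section{The algebras of Rogalski and Sierra}

\begin{Setup}
\label{set:RS}
Let $k$ be uncountable and algebraically closed, of characteristic not
$2$. Let $\rho, \theta \in k$ be algebraically independent over the
prime field. Define an automorphism $\varphi$ of $K = k(u,v)$ by
\[
  \varphi(u) = \frac{(\rho+1)uv + (\rho-1)}{(\rho-1)uv + (\rho+1)},
  \qquad
  \varphi(v) = \frac{(\theta+1)v + (\theta-1)}{(\theta-1)v + (\theta+1)}.
\]
Let $E$ be the span $\langle 1,u,v,uv \rangle$. The
\emph{Rogalski-Sierra algebra} $B$ is the subalgebra of $K[t;\varphi]$
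generated by $Et$. By \cite[thms.\ 1.6 and 3.5]{RSi}, it is a
noetherian Koszul domain of global dimension $4$, and
$\dim B_m = \binom{m+3}{3}$.
\end{Setup}

We need a convenient description of $B$. Put
$V = \langle 1,v \rangle$, and write $\varphi^n(v) = s_n/t_n$ for a
basis $s_n, t_n$ of $V$. Define $a_n, b_n \in K$ for $n \in \BZ$ by
$a_0 = u$, $b_0 = 1$, and
\begin{gather*}
  g_n = a_n s_n, \qquad h_n = b_n t_n, \\
  a_{n+1} = (\rho+1)g_n + (\rho-1)h_n, \qquad
  b_{n+1} = (\rho-1)g_n + (\rho+1)h_n.
\end{gather*}
Then $\varphi^n(u) = a_n/b_n$. Put $U_n = \langle a_n,b_n \rangle$. The
elements $g_n, h_n$ form a basis of $U_{n+1}$, and all the $U_n$ have
the same span $k(v) + k(v)u$ over $k(v)$.

The space $E_n = U_n V \cong U_n \otimes V$ equals $h_n\varphi^n(E)$.
So we can identify $B_{n-a}$ with
$B_{an} = E_a E_{a+1} \cdots E_{n-1} \subseteq K$, in such a way that
the product of $B$ becomes the product of $K$. The tensor
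\[
  \omega_n = a_n \otimes h_n \otimes s_n - b_n \otimes g_n \otimes t_n
  \ \in\ U_n \otimes U_{n+1} \otimes V
\]
is sent to zero by multiplication.

Regard $V$ as $H^0(\BP^1,\cO(1))$. The automorphism $\varphi$ multiplies
the coordinate $(v+1)/(v-1)$ by $\theta$. In this coordinate, $s_n$ and
$t_n$ vanish at $-\theta^{-n}$ and $\theta^{-n}$, and these points are
all distinct. So for a closed point $y$ of $\BP^1$, the tensor
$\omega_n(y) \in U_n \otimes U_{n+1}$ has rank two for all $n$ with at
most one exception.

Let $\cB_{an}$ be the $\cO_{\BP^1}$-submodule of $K$ generated by
$B_{an}$, with $\cB_{an} = 0$ for $n < a$. For $n \geq a$, this is a
globally generated vector bundle whose generic fibre consists of the
polynomials in $u$ of degree at most $n-a$.

\begin{Lemma}
\label{lem:bundles}
We have $H^0(\cB_{an}) = B_{an}$ and $H^1(\cB_{an}) = 0$. For
$n \neq a$, the sequence
\[
  0 \to \cB_{a,n-2}(1) \xrightarrow{\ \omega_{n-2}\ }
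  \cB_{a,n-1} \otimes U_{n-1}(1) \to \cB_{an} \to 0
\]
is exact.
\end{Lemma}

\begin{proof}
Global generation gives $H^1 = 0$. Put $m = n - a$. The assertions are
clear for $m \leq 1$, and we use induction on $m$.

The last map is onto. At the generic point, the sequence is a graded
piece of the Koszul complex of a polynomial ring in two variables. So
the first map is injective, and the middle homology has a finite length
$\lambda$. Taking Euler characteristics gives
\[
  h^0(\cB_{an})
  = 2\Bigl( \tbinom{m+2}{3} + m \Bigr)
    - \Bigl( \tbinom{m+1}{3} + m - 1 \Bigr) - \lambda
  = \tbinom{m+3}{3} - \lambda.
\]
But $H^0(\cB_{an})$ contains $B_{an}$, which has dimension
$\binom{m+3}{3}$. So $\lambda = 0$ and the two spaces are equal.
\end{proof}

\begin{Theorem}
\label{thm:RS}
The algebra $B$ is tame.
\end{Theorem}

\begin{proof}
Since $B$ has finite global dimension, observation \ref{obs:basic}
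shows that it is enough to prove $\testreg B \leq 1$. Let $T$ be a test
complex. Form $\cT_n$ by replacing each $B(-a)$ by $\cB_{an}$, and put
$\cH_{ln} = H_l(\cT_n)$. By lemma \ref{lem:bundles}, hypercohomology on
$\BP^1$ gives exact sequences
\begin{equation}
\label{equ:hyper}
  0 \to H^1(\cH_{l+1,n}) \to H_l(T)_n \to H^0(\cH_{ln}) \to 0.
\end{equation}

We first show that $\cH_{ln} = 0$ for fixed $l$ and $n \gg 0$. By
\eqref{equ:hyper}, this sheaf has no cohomology for $n \gg 0$, so it is
a sum of copies of $\cO(-1)$. The multiplication map
$\cH_{ln} \otimes U_n(1) \to \cH_{l,n+1}$ is therefore zero. At the
generic point, however, $\bigoplus_n \cH_{ln}$ is a finitely generated
module over a polynomial ring, so this map is generically onto for
$n \gg 0$. Hence $\cH_{l,n+1}$ is a vector bundle of rank zero.

Fix a closed point $y$, and let $N_n$ be the fibre of $\cT_n$ at $y$.
By lemma \ref{lem:bundles}, the total complex of
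\begin{equation}
\label{equ:total}
  N_{n-2} \xrightarrow{\ \omega_{n-2}(y)\ }
  N_{n-1} \otimes U_{n-1} \longrightarrow N_n
\end{equation}
is quasi-isomorphic to a complex spanned by the basis elements of $T$
of internal degree $n$. As $T$ is a test complex, the total complex is
exact in homological degrees $< n$.

Choose $n_0$ such that $\omega_n(y)$ has rank two for $n \geq n_0$.
Choose bases $\xi_n, \eta_n$ of $U_n$ successively, so that
$\omega_n(y) = \xi_n \otimes \eta_{n+1} - \eta_n \otimes \xi_{n+1}$.
Then $N = \bigoplus_{n \geq n_0} N_n$ is a bounded below complex of
finitely generated modules over $S = k[\xi,\eta]$. Its homology modules
are finite dimensional, because the bounded below complex of vector
bundles $\cT_n$ is exact up to any given degree for $n \gg 0$.

So the minimal free resolution $F$ of $N$ is a torsion complex over
$S$. For $n \geq n_0 + 2$, the total complex of \eqref{equ:total}
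computes $(N \LT_S k)_n$. Therefore
$\tau_l(F) \leq \max(l, n_0 + 1)$. Proposition \ref{prp:balanced} with
$M = S$ gives
\[
  \tp H_i(N) \leq \tau_{i+2}(F) - 2 \leq \max(i, n_0 - 1).
\]
Thus $N_n$ is exact in degrees $< n$, provided that $n \geq n_0$. If
this property holds for $N_n$ and $N_{n-1}$, then \eqref{equ:total}
shows that it holds for $N_{n-2}$. So it holds for every $n$.

As $y$ was arbitrary, Nakayama's lemma gives $\cH_{ln} = 0$ for $l < n$.
By \eqref{equ:hyper}, we get $H_l(T)_n = 0$ for $n > l + 1$.
\end{proof}

Rogalski and Sierra showed that the Auslander-Buchsbaum formula fails
over $B$. The inequality of \cite[thm.\ 2.5]{J} fails as well.

\begin{Theorem}
\label{thm:counter}
For each $j \geq 1$ there is a point module $P$ over $B$ with
\[
  \CMreg P = 0, \qquad \Extreg P \geq j.
\]
In particular, $P_{\geq s}(s)$ has no linear free resolution for
$0 \leq s < j$.
\end{Theorem}

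\begin{proof}
The terms of the Koszul resolutions of $k$ are given by the spaces
\[
  W_i(n) \subseteq E_n \otimes \cdots \otimes E_{n+i-1}
  = U_n \otimes \cdots \otimes U_{n+i-1} \otimes V^{\otimes i}
\]
of tensors which are killed by multiplying any two adjacent factors
$E_l$ and $E_{l+1}$. The Hilbert series of $B$ gives
$\dim W_i(n) = \binom{4}{i}$.

Let $\epsilon \neq 0$ be a skew tensor in $V \otimes V$. We use
superscripts to indicate in which copies of $V$ a tensor is placed.
Since $K$ is commutative, the following tensors lie in the $W_i(n)$:
\begin{align*}
  W_2(n):&\quad U_n \otimes U_{n+1} \otimes \epsilon^{12},
          \qquad \omega_n^1 \otimes V, \\
  W_3(n):&\quad \omega_n^1 \otimes U_{n+2} \otimes \epsilon^{23},
          \qquad U_n \otimes \epsilon^{12} \otimes \omega_{n+1}^3, \\
  W_4(n):&\quad \omega_n^1 \otimes \epsilon^{23} \otimes \omega_{n+2}^4.
\end{align*}
Those in the first line span $W_2(n)$, by dimension.

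Put $l = -j-2$, and let $\beta \in V^*$ be evaluation at the zero of
$t_l$. Then $\omega_l(\beta)$ is a non-zero multiple of
$a_l \otimes h_l$, while $\omega_n(\beta)$ has rank two for $n \neq l$.
Choose non-zero $\alpha_l \in U_l^*$ and $\alpha_{l+1} \in U_{l+1}^*$
with
\[
  \alpha_l(a_l) \neq 0, \qquad \alpha_{l+1}(h_l) = 0.
\]
These extend to non-zero $\alpha_n \in U_n^*$, for all $n \in \BZ$, such
that $\alpha_n \otimes \alpha_{n+1} \otimes \beta$ kills $\omega_n$. For
every $n$, the vector
$z_n = (\alpha_n \otimes 1 \otimes \beta)(\omega_n) \in U_{n+1}$ is
non-zero.

Put $p_n = \alpha_n \otimes \beta \in E_n^*$. Then
$p_n \otimes p_{n+1}$ kills $W_2(n)$. So we get a point module $P$ with
$P_m = k$ for $m \geq 0$, where $B_1 = E_{-m-1}$ maps $P_m$ to
$P_{m+1}$ by $p_{-m-1}$.

The differential $W_4(l-2) \otimes P_j \to W_3(l-2) \otimes P_{j+1}$ of
the complex computing $\Tor(k,P)$ contracts the last factor with
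$p_{l+1}$. It is zero, because $\beta(t_l) = \alpha_{l+1}(h_l) = 0$.
Since $W_5 = 0$, we get $\Tor_4(k,P)_{j+4} \neq 0$. Thus
$\Extreg P \geq j$.

Next consider the contraction $W_{i+1}(n) \to W_i(n+1)$ of the first
factor with $p_n$. Put $f = (\beta \otimes 1)(\epsilon) \neq 0$.
\begin{itemize}
\item For $i = 0$, the rank is $1$.
\item For $i = 1$, the image contains $U_{n+1} \otimes f$ and
$z_n \otimes V$, so the rank is at least $3$.
\item For $i = 2$, the image contains
$z_n \otimes U_{n+2} \otimes \epsilon$, and also the tensor
$f^1 \otimes \omega_{n+1}^2$, whose image under
$V \otimes V \to \operatorname{Sym}^2 V$ is non-zero. So the rank is at
least $3$.
\item For $i = 3$, the image contains
$z_n \otimes \epsilon \otimes \omega_{n+2} \neq 0$.
\end{itemize}
Consecutive contractions compose to zero, and the dimensions are
$1,4,6,4,1$. So the ranks are exactly $1,3,3,1$, and the contractions
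form exact complexes.

The transposes of these maps are the differentials of the complex which
computes $\Ext(k,P)$. Its terms are $\Hom_k(W_i(-m),P_m)$, in internal
degree $m - i$, and it is exact at the terms with $m \geq 1$. Hence
$\Ext^i(k,P)$ is concentrated in degree $-i$. At $m = 0$, the ranks give
$\Hom(k,P) = 0$ and $\Ext^1(k,P) \neq 0$.

Each $B/B_{\geq n}$ is filtered by modules $k(-q)$ with $q \geq 0$, so
$\tp H^i_{\fm}(P) \leq -i$. As $P$ has no torsion, $\Ext^1(k,P)$ embeds
in $H^1_{\fm}(P)$. Therefore $\CMreg P = 0$. The last assertion follows
from lemma \ref{lem:truncation}.
\end{proof}

\section{Linear free resolutions}

\begin{Definition}
An algebra is \emph{basic} if it has a homomorphism with finite
dimensional kernel and cokernel to one of the following:
\begin{enumerate}
\item[(a)] a noetherian algebra with a balanced dualizing complex;
\item[(b)] a na\"\i ve blow-up as in setup \ref{set:naive};
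\item[(c)] a Rogalski-Sierra algebra as in setup \ref{set:RS}.
\end{enumerate}
\end{Definition}

\begin{Theorem}
\label{thm:linear}
Let $A$ be left noetherian, and assume one of the following.
\begin{enumerate}
\item[(i)] The algebra $A/Q$ is basic for each minimal prime $Q$.
\item[(ii)] For each graded prime $Q$, the algebra $A/Q$ is basic or has
a non-zero homogeneous normal element of positive degree.
\end{enumerate}
Then $A$ is tame. If $A$ is Koszul and $M$ is finitely generated, then
$M_{\geq s}(s)$ has a linear free resolution for all
$s \geq \testreg M$, and hence for all large $s$. More generally, if
$\Extreg k < \infty$, then $\Extreg M < \infty$.
\end{Theorem}

\begin{proof}
Left noetherian basic algebras are tame, by theorems
\ref{thm:inequalities}(3), \ref{thm:naive}, \ref{thm:RS}, and
\ref{thm:permanence}(2).

The minimal primes of $A$ are graded, and some product of them is zero.
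So under (i), theorem \ref{thm:permanence}(1) shows that $A$ is tame.

Assume (ii), and suppose that $A$ is not tame. Let $Q$ be a graded ideal
maximal among those for which $A/Q$ is not tame. By theorem
\ref{thm:permanence}(1), $Q$ is prime. As $A/Q$ is not basic, it has a
non-zero homogeneous normal element $x$ of positive degree. This element
is regular since $A/Q$ is prime, and $(A/Q)/(x)$ is tame by maximality.
This contradicts theorem \ref{thm:permanence}(3).

The remaining assertions follow from theorem \ref{thm:inequalities}.
\end{proof}

\begin{Corollary}
Let $A$ be left noetherian and Koszul. High truncations of finitely
generated $A$-modules have linear free resolutions in each of the
following cases.
\begin{enumerate}
\item $A$ satisfies a polynomial identity.
\item The field $k$ is algebraically closed, and each minimal prime
factor of $A$ is a noetherian domain with graded quotient ring
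$k(Y)[t,t^{-1};\sigma]$, for an automorphism $\sigma$ of an integral
projective surface $Y$.
\end{enumerate}
\end{Corollary}

\begin{proof}
In a prime PI ring, each non-zero ideal meets the centre non-trivially
\cite[thm.\ 13.6.4]{MR}. The centre of a graded algebra is graded, so
(1) implies condition (ii) of theorem \ref{thm:linear}.

In case (2), the minimal prime factors are generated in degree one. By
\cite[thm.\ 1.1]{RS2}, each has finite codimension in a na\"\i ve
blow-up or in a twisted homogeneous coordinate ring. The latter has a
balanced dualizing complex \cite[thm.\ 7.3]{Ye}. So condition (i) holds.
\end{proof}

The last result supplies Koszul algebras to which theorem
\ref{thm:linear} applies.

\begin{Theorem}
\label{thm:Veronese}
Let $A$ be generated in degree one. Suppose that $A$ is noetherian with
a balanced dualizing complex, or is a na\"\i ve blow-up. Then the
Veronese subalgebra $A^{(m)}$ is Koszul for $m \gg 0$.
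\end{Theorem}

\begin{proof}
By proposition \ref{prp:balanced} or theorem \ref{thm:naive}, there is
an integer $\delta \geq 0$, independent of the finitely generated module
$M$, such that
\[
  \tp H_i(T \otimes_A M) \leq c(M) + \max_{l \leq i+\delta} \tau_l(T)
\]
for all torsion complexes $T$. Let $T$ be the minimal free resolution of
$k_A$, and let $M$ be the $(\delta+1)$'st syzygy of ${}_Ak$. For
$j \geq \delta + 2$ we have
$\Tor_j(k,k) \cong H_{j-\delta-1}(T \otimes_A M)$, whence
\[
  \tau_j(T) \leq c(M) + \max_{l < j} \tau_l(T).
\]
So $\tau_j(T)$ is bounded by a linear function of $j$, that is, $A$ has
finite rate. By Backelin's theorem \cite[cor.\ p.\ 81]{Ba}, an algebra
of finite rate generated in degree one has Koszul Veronese subalgebras
in all high degrees.
\end{proof}

For example, the subalgebra $k\langle x-y, x-z \rangle$ of a generic
twisted homogeneous coordinate ring of $\BP^2$ is a na\"\i ve blow-up
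generated in degree one \cite[sec.\ 1.2]{RS2}. Its Veronese subalgebras
are again na\"\i ve blow-ups. The high ones are therefore noetherian
Koszul domains which have no balanced dualizing complex, and over which
all finitely generated modules have linear high truncations.

\begin{thebibliography}{99}

\bibitem{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective
schemes}, Adv. Math. \textbf{109} (1994).

\bibitem{AE} L. L. Avramov and D. Eisenbud, \emph{Regularity of modules
over a Koszul algebra}, J. Algebra \textbf{153} (1992).

\bibitem{Ba} J. Backelin, \emph{On the rates of growth of the homologies
of Veronese subrings}, Lecture Notes in Math. \textbf{1183}, Springer,
1986.

\bibitem{DW} Z.-C. Dong and Q.-S. Wu, \emph{Non-commutative
Castelnuovo-Mumford regularity and AS-regular algebras}, J. Algebra
\textbf{322} (2009).

\bibitem{EG} D. Eisenbud and S. Goto, \emph{Linear free resolutions and
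minimal multiplicity}, J. Algebra \textbf{88} (1984).

\bibitem{JGor} P. J\o rgensen, \emph{Gorenstein homomorphisms of
noncommutative rings}, J. Algebra \textbf{211} (1999).

\bibitem{J} P. J\o rgensen, \emph{Linear free resolutions over
non-commutative algebras}, Compos. Math. \textbf{140} (2004),
arXiv:math/0307304.

\bibitem{KRS} D. S. Keeler, D. Rogalski, and J. T. Stafford,
\emph{Na\"\i ve noncommutative blowing up}, Duke Math. J. \textbf{126}
(2005).

\bibitem{KWZ1} E. Kirkman, R. Won, and J. J. Zhang, \emph{Homological
regularities and concavities}, arXiv:2107.07474.

\bibitem{KWZ2} E. Kirkman, R. Won, and J. J. Zhang, \emph{Weighted
homological regularities}, arXiv:2204.06679.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative
Noetherian rings}, Wiley, 1987.

\bibitem{RSi} D. Rogalski and S. J. Sierra, \emph{Some noncommutative
projective surfaces of GK-dimension 4}, arXiv:1101.0737.

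\bibitem{RS1} D. Rogalski and J. T. Stafford, \emph{Na\"\i ve
noncommutative blowups at zero-dimensional schemes},
arXiv:math/0612658.

\bibitem{RS2} D. Rogalski and J. T. Stafford, \emph{A class of
noncommutative projective surfaces}, arXiv:math/0612657.

\bibitem{VdB1} M. Van den Bergh, \emph{A translation principle for the
four-dimensional Sklyanin algebras}, J. Algebra \textbf{184} (1996).

\bibitem{VdB2} M. Van den Bergh, \emph{Existence theorems for dualizing
complexes over non-commutative graded and filtered rings}, J. Algebra
\textbf{195} (1997).

\bibitem{WY} Q. Wu and B. Yi, \emph{Weighted numerical homological
regularities over positively graded algebras}, arXiv:2611.30476.

\bibitem{Ye} A. Yekutieli, \emph{Dualizing complexes over noncommutative
graded algebras}, J. Algebra \textbf{153} (1992).

\end{thebibliography}

\end{document}
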